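\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Kb}{\overline K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ls}[1]{(\!(#1)\!)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
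\DeclareMathOperator{\Lie}{Lie}

\title{Which spectral problems are integrable by quadratures?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Drach's thesis says that the Schr\"odinger equation is integrable by
quadratures at all values of the spectral parameter only when its
potential is finite-gap. We prove the thesis for linear systems of any
size whose coefficients are meromorphic in a parameter on an algebraic
curve, with singularities in the parameter that do not move with $x$.
Nothing is assumed about the leading terms or the behaviour in $x$. Such a
system is integrable at uncountably many values of the parameter if and
only if, over a finite extension of the field of potentials, it is gauge
equivalent to a block triangular one with finite-gap diagonal blocks. For
the Drinfeld--Sokolov operators of all affine types we also classify the
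non-integrable cases: the semisimple parts of the Galois groups are given
by the foldings of the affine Dynkin diagram. For instance, an operator of
type $E_8$ is either finite-gap or has the full Galois group $E_8$.

\medskip\noindent
\textbf{Keywords:} finite-gap integration; spectral problems;
integrability by quadratures; Picard--Vessiot theory; Lax matrices;
Drinfeld--Sokolov operators; $\Theta$-functions
\end{abstract}

\section{Introduction}

A linear differential equation with a parameter can be called integrable
for two reasons. It may be finite-gap, which means that it has a commuting
partner, a spectral curve and a $\Theta$-functional solution (Its \&
Matveev 1975; Dubrovin 1977; Krichever 1977). Or it may be solvable by
quadratures in the sense of Liouville, a property governed by its
differential Galois group (Kolchin 1948; van der Put \& Singer 2003).

Drach (1919) asserted that for the Schr\"odinger equation
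\begin{equation}\label{schr}
\Psi''=(u+\lambda)\,\Psi
\end{equation}
the second property, required at all $\lambda$, singles out the potentials
that are now called finite-gap. Brezhnev (2008: Theorem 3.1) named this
statement Drach's thesis and argued for it by expanding the product of two
solutions in powers of $\lambda$. He also suggested that the same holds
for all the spectral problems of soliton theory.

We prove this suggestion, in a form that covers every spectral problem
with fixed singularities (Theorem \ref{main}). Examples show that none of
the clauses of the theorem can be dropped. The thesis says nothing about
what lies between a finite-gap problem and a generic one. Our second
result (Theorem \ref{DS}) answers this question for the operators of
Drinfeld \& Sokolov (1985) attached to an arbitrary affine Lie algebra,
twisted or not.

\section{Solvable spectral problems}

As far as we know, the two kinds of integrability have been compared in
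the following situations.
\begin{enumerate}
\item The equation \eqref{schr}. The Picard--Vessiot theory of finite-gap
potentials is developed by Brezhnev (2012) and Morales-Ruiz \emph{et al.}\
(2021). Individual values of $\lambda$ are studied by Acosta-Hum\'anez
\emph{et al.}\ (2011).
\item Scalar operators. Braverman, Etingof \& Gaitsgory (1997) prove that
the Galois group of $L\Psi=\lambda\Psi$ at generic $\lambda$ is reductive,
and that it is triangular if and only if $L$ is finite-gap. They also
treat commuting scalar operators in several variables. See also
Grigorenko (2009).
\item The $2\times2$ Zakharov--Shabat system. For potentials that are
integrable at infinity and satisfy analyticity conditions, Yagasaki (2023,
2025) relates solvability by quadratures to the absence of reflection.
\item Matrix operators for which a commuting partner is given in advance
(Dubrovin 1977; Previato \emph{et al.}\ 2023).
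\end{enumerate}
The result in item 2 is the closest to ours. It rests on the
irreducibility of $L-\lambda$, which fails for systems, and on the linear
dependence on $\lambda$. Moreover, triangularity does not allow for the
algebraic steps in Liouville's definition of a quadrature.

Here is our setting. Let $K$ be a differential field with constants $\C$,
finitely generated over $\C$ as a differential field. It is the field of
potentials, and $\Kb$ is its algebraic closure. Let $\Gamma$ be a smooth
connected projective curve over $\C$. We write $K(\Gamma)$ for the field
of fractions of $K\otimes_\C\C(\Gamma)$, the functions on $\Gamma$ being
constants for the derivation. A \emph{spectral problem} is a system
\begin{equation}\label{sys}
\Psi'=A\,\Psi,\qquad A\in\Mat_n\big(K(\Gamma)\big).
\end{equation}
At a point $P\in\Gamma(\C)$ which is not a pole of $A$ it becomes a system
$\Psi'=A(P)\Psi$ over $K$. This system is \emph{integrable by quadratures}
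if it has a fundamental matrix in a field obtained from $K$ by
successively adjoining algebraic elements, integrals and exponentials of
integrals.

The points of $\Gamma(\C)$ will be called \emph{fixed}, and the other
points of $\Gamma(\Kb)$ \emph{movable}. Take a non-constant
$\lambda\in\C(\Gamma)$. Its poles, its critical points and its fibres over
$\C$ consist of fixed points. Hence $t=\lambda-\lambda(\gamma)$ is a local
parameter at a movable point $\gamma$, and $t'=-\lambda(\gamma)'\ne0$.

\begin{definition}
The problem \eqref{sys} has \emph{fixed singularities} if every movable
pole of $A$ is apparent, that is, if at this pole the system has a
fundamental matrix in $\GL_n\big(\Kb\ls t\big)$.
\end{definition}

The condition is empty when $A=\sum_jA_j(x)f_j(P)$. This covers scalar and
matrix Schr\"odinger operators, strings, polynomial pencils, $N$-wave and
chiral field problems, and the elliptic Lax operator of the
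Landau--Lifshitz equation. Apparent poles are admitted because they occur
in Lax operators on curves of higher genus (Krichever 2002).

\begin{definition}
Let $K_1$ be an algebraic extension of $K$. The problem \eqref{sys} is
\emph{finite-gap over} $K_1$ if there is a matrix
$M\in\Mat_n\big(K_1(\Gamma)\big)$ with $n$ distinct eigenvalues such that
\begin{equation}\label{lax}
M'=[A,M].
\end{equation}
\end{definition}

The traces of the powers of $M$ are constants. So the \emph{spectral
curve} $\det(\mu-M)=0$ does not depend on $x$.

A subspace is called \emph{invariant} if it is stable under $\partial-A$,
and an element is \emph{horizontal} if it is annihilated by $\partial-A$.
We use these words also in the \emph{tensor constructions}, the finite
direct sums of tensor products of copies of the column space and of its
dual. The following facts hold for a system with Galois group $G$ over a
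field with algebraically closed constants (van der Put \& Singer 2003:
Chs.\,1--2).
\begin{itemize}
\item[(G1)] The system is integrable by quadratures if and only if the
identity component $G^0$ is solvable.
\item[(G2)] In each tensor construction, invariant subspaces and
horizontal elements correspond to $G$-stable subspaces and $G$-fixed
vectors of the same construction on the solution space.
\item[(G3)] The fixed field of $G^0$ is a Galois extension of the base
with group $G/G^0$. An algebraic extension of the base replaces $G$ by a
subgroup containing $G^0$.
\end{itemize}

\section{Drach's thesis in general form}

\begin{theorem}\label{main}
For a spectral problem \eqref{sys} with fixed singularities the following
conditions are equivalent.
\begin{itemize}
\item[\rm(a)] It is integrable by quadratures at uncountably many points
$P\in\Gamma(\C)$.
\item[\rm(b)] It is integrable by quadratures at every $P\in\Gamma(\C)$
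which is not a pole of $A$.
\item[\rm(c)] For some finite extension $K_1$ of $K$, a gauge
transformation from $\GL_n\big(K_1(\Gamma)\big)$ makes it block
triangular, and each diagonal block is finite-gap over $K_1$ with an
irreducible spectral curve.
\end{itemize}
If the problem is completely reducible over $\Kb(\Gamma)$, in particular
if it is irreducible, these conditions hold if and only if the problem
itself is finite-gap over a finite extension of $K$.
\end{theorem}

Let $\cC$ be an algebraic closure of $\C(\Gamma)$. The fields $K\cC$ and
$\Kb\cC$ are the unions of the fields $K(\Gamma_1)$ and $\Kb(\Gamma_1)$
over all finite coverings $\Gamma_1\to\Gamma$ defined over $\C$. Both have
constants $\cC$. The Galois group of \eqref{sys} over $K\cC$ will be
called its \emph{generic} group.

An algebraic step in a quadrature could involve $x$ and the parameter
together, as $\sqrt{x-\lambda}$ does, and then there would be no spectral
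curve. The next theorem excludes this. It holds for integrable and
non-integrable problems alike.

\begin{theorem}\label{conn}
If \eqref{sys} has fixed singularities, then its Galois group over
$\Kb\cC$ is connected.
\end{theorem}

\section{Integrability of spectral problems: Theorem 3.1}

\subsection{Generic values of the parameter}

\begin{lemma}\label{generic}
For all but countably many $P\in\Gamma(\C)$ there is an isomorphism of
differential fields $K\cC\to K$ which takes $A$ to $A(P)$. At these points
the Galois group is thus obtained from the generic one by an isomorphism
$\cC\to\C$.
\end{lemma}

\begin{proof}
The field $K$ is generated over $\C$ by a countable set
$\{y_1,y_2,\dots\}$ closed under differentiation. Choose a countable
algebraically closed field $C_0\subset\C$ over which the curve $\Gamma$,
the ideal of relations among the $y_i$, and the expression of $A$ through
the $y_i$ are defined. Put $K_0=C_0(y_1,y_2,\dots)$. Then $K$ and $K\cC$
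are the fields of fractions of $K_0\otimes_{C_0}\C$ and
$K_0\otimes_{C_0}\cC$.

If $P\notin\Gamma(C_0)$, evaluation at $P$ embeds $C_0(\Gamma)$ in $\C$.
Both $\cC$ and $\C$ are algebraically closed and have transcendence degree
continuum over $C_0(\Gamma)$. The embedding therefore extends to an
isomorphism $\iota:\cC\to\C$, and $1\otimes\iota$ is the required map.
\end{proof}

\subsection{Proof of Theorem \ref{conn}}

Let $G$ and $\cE$ be the Galois group and the Picard--Vessiot field over
$\Kb\cC$. By (G3), the fixed field of $G^0$ is a finite Galois extension
of $\Kb\cC$. It is therefore the compositum of $\Kb\cC$ with a finite
Galois extension $N\subset\cE$ of some $\Kb(\Gamma_1)$. We must show that
$N\subset\Kb\cC$. The main point is that $N$ is unramified at every
movable point $\gamma$ of $\Gamma_1$.

Let $t=\lambda-\lambda(\gamma)$ with $\lambda\in\C(\Gamma)$, and let
$a=\lambda(\gamma)'\ne0$. Equip $\Kb\ls t$ with the derivation
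\begin{equation}\label{der}
\Big(\sum c_jt^j\Big)'=\sum\big(c_j'-(j+1)\,a\,c_{j+1}\big)t^j .
\end{equation}
Expansion at $\gamma$ embeds $\Kb(\Gamma_1)$ in $\Kb\ls t$. A covering
defined over $\C$ is unramified above $\gamma$, so the embedding extends
to $\Kb\cC$. It respects the derivations on $\Kb(\lambda)$, hence on the
algebraic extension $\Kb\cC$.

A system $Y'=BY$ with $B=\sum_{i\ge0}B_it^i$ is equivalent, for
$Y=\sum_{j\ge0}Y_jt^j$, to the recurrence
\[
(j+1)\,a\,Y_{j+1}=Y_j'-\sum_{i=0}^jB_iY_{j-i}.
\]
So it has exactly one such solution with a given $Y_0$. Two things follow.
First, \eqref{sys} has a fundamental matrix $Y\in\GL_n\big(\Kb\ls t\big)$:
take $Y_0=1$ if $\gamma$ is not a pole of $A$, and use the hypothesis if
it is. Second, by \eqref{der} a constant of $\Kb\ls t$ has no pole, so the
case $B=0$ shows that the field of constants $C_\gamma$ is isomorphic to
$\Kb$. In particular it is algebraically closed.

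We can now embed $\cE$ in $\Kb\ls t$. The Picard--Vessiot ring is
$\mathcal R=\Kb\cC[Z,\det Z^{-1}]/\mathfrak p$, where $Z'=AZ$ and
$\mathfrak p$ is a maximal differential ideal. In
$\Kb\ls t[Z,\det Z^{-1}]$ put $Z=YW$, so that $W'=0$. The proper
differential ideal generated by $\mathfrak p$ is generated by an ideal of
$C_\gamma[W,\det W^{-1}]$ (van der Put \& Singer 2003: Lemma 1.23). The
latter has a zero $W_0\in\GL_n(C_\gamma)$. Then $Z\mapsto YW_0$ is a
differential homomorphism $\mathcal R\to\Kb\ls t$ over $\Kb\cC$. It is
injective because $\mathcal R$ has no non-trivial differential ideals, so
it extends to $\cE$.

Thus $N$ embeds in the completion of $\Kb(\Gamma_1)$ at $\gamma$. Being
Galois, it is unramified at $\gamma$. All branch points of $N$ therefore
lie in a finite set $S\subset\Gamma_1(\C)$. In characteristic zero, an
extension of an algebraically closed ground field does not change the
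category of finite \'etale coverings of a curve (Szamuely 2009: \S4.6).
Applied to $\Gamma_1\setminus S$, this shows that $N$ is isomorphic over
$\Kb(\Gamma_1)$ to $\Kb(\Gamma_2)$ for a covering $\Gamma_2\to\Gamma_1$
defined over $\C$. Since $N$ is normal, it lies in $\Kb\cC$.
\hfill$\square$

\subsection{Proof of Theorem \ref{main}}

\emph{Necessity.} Assume (a). By Lemma \ref{generic} and (G1), the generic
group has a solvable identity component. By (G3) and Theorem \ref{conn},
this component is the whole Galois group over $\Kb\cC$. The Lie--Kolchin
theorem and (G2) give a complete invariant flag over $\Kb\cC$.

Take a composition series of \eqref{sys} over $\Kb(\Gamma)$. Let $V$ be
one of its factors, $\nu=\dim V$, and let $V_\cC$ be its extension to
$\Kb\cC$. By the Jordan--H\"older theorem, $V_\cC$ contains an invariant
line. The group $\Gal\big(\cC/\C(\Gamma)\big)$ acts on $\Kb\cC$ by
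differential automorphisms, with fixed field $\Kb(\Gamma)$. The sum of the
conjugates of our line comes from a non-zero invariant subspace of $V$, so
it is all of $V_\cC$. Hence $V_\cC$ is a direct sum of $\nu$ invariant
lines. Multiplying them by $1,2,\dots,\nu$, we get a horizontal
endomorphism of $V_\cC$ with distinct eigenvalues.

Let $D$ be the $\C(\Gamma)$-space of horizontal endomorphisms of $V$. By
Galois descent, those of $V_\cC$ form the space $\cC\otimes D$. The
discriminant of the characteristic polynomial is a non-zero polynomial
function on this space. As $\C(\Gamma)$ is infinite, it is non-zero at
some $M\in D$. So the block $V$ is finite-gap. The characteristic
polynomial of $M$ is irreducible over $\C(\Gamma)$, because a proper
factor $f$ would give the proper invariant subspace $\ker f(M)$.

The composition series and the matrices $M$ involve finitely many elements
of $\Kb$. These generate $K_1$, and (c) is proved. If the problem is
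completely reducible, it is the direct sum of its blocks. After adding
suitable complex numbers to the matrices $M$, their direct sum has
distinct eigenvalues, so the whole problem is finite-gap.

\emph{Sufficiency.} Suppose that the problem is block triangular with
finite-gap diagonal blocks over $K_1$; a single block is allowed. Choose
$\Gamma_1$ so that $\C(\Gamma_1)$ contains the eigenvalues of all the
matrices $M$. By \eqref{lax}, the eigenlines of $M$ are invariant. Hence
\eqref{sys} has a complete invariant flag over $K_1(\Gamma_1)$.

Let $P\in\Gamma(\C)$ not be a pole of $A$, and let $\mathcal O$ be the
local ring of $K_1(\Gamma_1)$ at a point above $P$. This discrete
valuation ring contains the entries of $A$ and is stable under the
derivation. It has a constant uniformizer and residue field $K_1$. The
intersections of the flag with $\mathcal O^n$ are invariant direct
summands of ranks $1,\dots,n$. Their reductions form a complete flag over
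$K_1$, invariant for $\Psi'=A(P)\Psi$. A triangular system is integrable
by quadratures, so (b) holds, even at the poles of the gauge
transformation and at the branch points of the spectral curves. Finally,
(b) implies (a). \hfill$\square$

\subsection{Formula for the $\Psi$-function}

Let $\Sigma$ be the normalized spectral curve of a finite-gap block,
assumed irreducible. Let $v\in K_1(\Sigma)^\nu$ be an eigenvector of $M$.
Its line is invariant, so $Av-v'=\omega v$ with $\omega\in K_1(\Sigma)$.
Then
\begin{equation}\label{psi}
\Psi(x;Q)=v(x;Q)\,\exp\int^x\!\omega(x;Q)\,dx,\qquad Q\in\Sigma,
\end{equation}
is a solution. Its values on the $\nu$ sheets over a general point of
$\Gamma$ form a fundamental system of the block.

\section{Some consequences}

\subsection{Problems with a regular pole}

For the standard problems of soliton theory no extension of $K$ is needed.
We use the formal diagonalization familiar from Drinfeld \& Sokolov
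(1985). Let $\cP=\bigcup_j\Kb\ls{z^{1/j}}$, with the derivation acting on
the coefficients. If $z$ is a local parameter at a fixed point, Puiseux
expansion embeds $\Kb\cC$ in $\cP$. This embedding commutes with the
action of $\Gal(\Kb/K)$.

\begin{lemma}\label{formal}
Let $\g$ be $\mathfrak{gl}_n(\C)$ or a semisimple subalgebra of it, and
$\ft$ a Cartan subalgebra of $\g$. Let
$A=z^{-p}\big(\Lambda+O(z)\big)\in\g\otimes K\ls z$, where $p\ge1$ and
$\Lambda\in\ft\otimes K$ is regular. There is
$U=\exp(zU_1+z^2U_2+\cdots)$, with $U_j\in\g\otimes K$, such that
$\Psi=U\Phi$ gives
\[
\Phi'=B\,\Phi,\qquad B=z^{-p}\big(\Lambda+O(z)\big)\in\ft\otimes K\ls z .
\]
Moreover, over $\cP$:
\begin{itemize}
\item[\rm(i)] every invariant subspace of a tensor construction is stable
under $U\Lambda U^{-1}$;
\item[\rm(ii)] the horizontal elements of $\g\otimes\cP$ are the elements
$U\tau U^{-1}$, where $\tau\in\ft\otimes\cP$ is constant.
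\end{itemize}
\end{lemma}

\begin{proof}
The gauge transformation $\exp(z^jX)$ adds $[\Lambda,X]$ to the
coefficient of $z^{j-p}$ and leaves the earlier coefficients unchanged.
Since $\g\otimes K=\ft\otimes K\oplus[\Lambda,\g\otimes K]$, induction on
$j$ gives $U$.

In the new gauge every tensor construction is a direct sum of equations
$y'=\chi(B)y$, where $\chi$ runs over its weights. A logarithmic
derivative in $\cP$ has no pole at $z=0$. Hence such an equation has no
non-zero solution when $\chi(\Lambda)\ne0$, which gives (ii). For the same
reason, two summands with different values $\chi(\Lambda)$ are not
isomorphic. So $\Lambda$ is a scalar on each isotypic component. An
invariant subspace is the sum of its intersections with these components,
which gives (i).
\end{proof}

\begin{corollary}\label{noext}
Suppose that, after a covering $\Gamma_1\to\Gamma$ and a gauge
transformation over $K(\Gamma_1)$, the matrix $A$ has at some fixed point
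a pole whose leading coefficient is diagonal with distinct entries. Then
one can take $K_1=K$ in Theorem \ref{main}.
\end{corollary}

\begin{proof}
By (i), an invariant subspace over $\Kb(\Gamma)$ is spanned over $\cP$ by
some of the columns of $U$. As in (ii), a horizontal endomorphism of a
subquotient is diagonal in these columns, with constant entries. The group
$\Gal(\Kb/K)$ fixes $U$ and the constants. So the composition series and
the matrices $M$ of \S4.3 are defined over $K(\Gamma)$.
\end{proof}

The corollary applies to the Zakharov--Shabat, $N$-wave, Kaup--Newell and
Landau--Lifshitz problems, and to monic scalar operators.

Let us recover the original thesis. The equation \eqref{schr} is
irreducible over $\Kb(\lambda)$, because $w'+w^2$ cannot have a simple
pole at $\lambda=\infty$ for $w\in\Kb(\lambda)$. The traceless solutions
of \eqref{lax} for its companion matrix are
\[
M=\begin{pmatrix}-\frac12R'&R\\[2pt](u+\lambda)R-\frac12R''&\frac12R'
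\end{pmatrix},\qquad R'''-4(u+\lambda)R'-2u'R=0 .
\]
A solution of \eqref{lax} has no movable pole where $A$ is regular, since
by \eqref{der} differentiation would raise the order of that pole. Fixed
poles are removed by a factor from $\C[\lambda]$. So if \eqref{schr} is
integrable by quadratures at uncountably many $\lambda$, then $R$ can be
taken in $K[\lambda]$, with $\mu^2=-\det M\ne0$. The formula \eqref{psi}
then becomes Drach's formula $\Psi=\sqrt R\,\exp\int\mu R^{-1}dx$.

\subsection{Sharpness of Theorem \ref{main}}

In the following examples $K=\C(x)$ and $\Gamma$ is the $\lambda$-line.
\begin{itemize}
\item \emph{Infinitely many values do not suffice.} The potential $u=x^2$
is not finite-gap, but \eqref{schr} is integrable by quadratures at
$\lambda=-1,-3,-5,\dots$ (see Acosta-Hum\'anez \emph{et al.}\ 2011).

\item \emph{Triangular blocks are needed.} The Zakharov--Shabat system
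with
$A=\left(\begin{smallmatrix}\lambda&1/x\\0&-\lambda\end{smallmatrix}\right)$
satisfies (b). If it were finite-gap, it would split over $\Kb\cC$, and
$y'=2\lambda y+1/x$ would have an algebraic solution. Taking the trace
would give a solution in $\cC(x)$, which is impossible at $x=0$.

\item \emph{The extension $K_1$ is needed.} The equation
$\Psi''=\big(\lambda x+\frac5{16}x^{-2}\big)\Psi$ has the solutions
$x^{-1/4}\exp\big(\pm\frac23\sqrt\lambda\,x^{3/2}\big)$. It is irreducible
over $\Kb(\lambda)$ and finite-gap over $K(\sqrt x)$, with $R=x^{-1/2}$.
It is not finite-gap over $K$, because no non-zero quadratic form in the
solutions is rational in $x$.

\item \emph{The singularities must be fixed.} Put $s=x-\lambda$. The
equation $\Psi''=\big(s+\frac5{16}s^{-2}\big)\Psi$ has the solutions
$s^{-1/4}\exp\big(\pm\frac23s^{3/2}\big)$, so it satisfies (b). The only
algebraic solutions of its Riccati equation are $\pm\sqrt s-1/(4s)$. They
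ramify at the movable point $\lambda=x$ and so do not lie in $\Kb\cC$.
Hence (c) fails.
\end{itemize}

\section{Non-integrable cases: Drinfeld--Sokolov operators}

\subsection{Foldings}

Let $(a_{ij})_{i,j=0}^l$ be an affine Cartan matrix of type $X_N^{(r)}$,
with dual labels $c_i$. Let $m$ be $r$ times its Coxeter number. The
simple Lie algebra $\g$ of type $X_N$ has the principal grading
$\g=\bigoplus_{j\bmod m}\g_j$, with generators $E_i,F_i,H_i$ and the
regular element $\Lambda=\sum E_i$. The facts we need are listed in the
Appendix. Put $\zeta=e^{2\pi i/m}$, and let $\sigma$ be the automorphism
equal to $\zeta^j$ on $\g_j$. We consider the problems
\begin{equation}\label{ds}
\Psi'=A\Psi,\qquad A=k\Lambda+q_0+k^{-1}q_1+\dots+k^{-p}q_p,\qquad
q_j\in\g_{-j}\otimes K,
\end{equation}
with the spectral parameter $k$. All the operators of Drinfeld \& Sokolov
(1985), for any choice of a vertex of the diagram, take this form when
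written in the principal grading. The equation \eqref{schr} is the case
$A_1^{(1)}$, with $\lambda=k^2$.

We take \eqref{ds} in the adjoint representation. Another faithful
representation gives a Galois group with the same Lie algebra. The problem
\eqref{ds} is called \emph{finite-gap} if there is a regular semisimple
Laurent polynomial $M=\sum M_jk^j$, with $M_j\in\g_j\otimes K$, such that
$M'=[A,M]$.

\begin{definition}
A \emph{folding} is a partition $\pi$ of $\{0,\dots,l\}$ into at least two
classes such that, for any classes $I$ and $J$, the number
\[
b_{IJ}=\sum_{i\in I}c_i\,a_{ij}
\]
does not depend on $j\in J$.
\end{definition}

The partition into singletons is a folding. Foldings need not come from
symmetries of the diagram. They are known as reductions of affine Toda
theories (Olive \& Turok 1983; Khastgir \& Sasaki 1996).

We have $b_{IJ}\le0$ for $I\ne J$ and $\sum_Ib_{IJ}=0$. The diagram is
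connected, so $b_{JJ}>0$. Put $a^\pi_{IJ}=2b_{IJ}/b_{II}$. We shall see
that this is again an affine Cartan matrix. Let $\fs_\pi$ and $m_\pi$ be
attached to it as $\g$ and $m$ are attached to $(a_{ij})$, and put
$d_\pi=m/\gcd(m,m_\pi)$.

\begin{theorem}\label{DS}
For every problem \eqref{ds}, the Lie algebra of the generic Galois group
is reductive. It is abelian if and only if the problem is finite-gap.
Otherwise its derived algebra is of type
\[
\fs_\pi\oplus\dots\oplus\fs_\pi\qquad(d_\pi\text{ summands})
\]
for some folding $\pi$. Every folding occurs for a suitable potential.
\end{theorem}

By Lemma \ref{generic}, the theorem describes the Galois group at all but
countably many $k$.

\subsection{Subalgebras containing $\Lambda$}

For a partition $\pi$ and its classes $I$, put
\[
E_I=\sum_{i\in I}E_i,\qquad F_I=\sum_{i\in I}c_iF_i,\qquad
H_I=[E_I,F_I]=\sum_{i\in I}c_iH_i .
\]
Let $\g_\pi$ be the subalgebra generated by these elements. Let
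$\fa_\pi\subset\g_0$ be the subspace on which $\alpha_i=\alpha_j$ whenever
$i$ and $j$ are in the same class. It has dimension $|\pi|-1$, and so does
the span of the $H_I$. A partition with $|\pi|\ge2$ is a folding exactly
when all $H_I$ lie in $\fa_\pi$. In that case
\begin{equation}\label{rel}
[E_I,F_J]=\delta_{IJ}H_I,\qquad [H_I,E_J]=b_{IJ}E_J,\qquad
[H_I,F_J]=-b_{IJ}F_J,
\end{equation}
and $\g_\pi$ is perfect because $b_{II}\ne0$.

Let $\ft$ be the centralizer of $\Lambda$ and $\fn=[\Lambda,\g]$. Both are
graded, and $\g=\ft\oplus\fn$. The formula
$[H,\Lambda]=\sum\alpha_i(H)E_i$ shows that $\ft\cap\g_0=0$. Thus
$\fn_0=\g_0$. The map $\ad\Lambda:\fn_j\to\fn_{j+1}$ is bijective, so
every $\fn_j$ has dimension $l$. Consequently
\begin{equation}\label{tone}
\ft\cap\g_1=\C\Lambda,\qquad \ft\cap\g_{-1}=\C\Lambda^-,\qquad
\Lambda^-=\sum c_iF_i .
\end{equation}

A subspace of $\ft$ is \emph{rational} if it is spanned by elements on
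which all roots of $(\g,\ft)$ take rational values. Over any field
containing $\C$, the algebraic subalgebras of $\ft$ are the extensions of
the rational subspaces. The automorphism $\sigma$ commutes with the
complex conjugation of $\ft$ defined by this structure. So the conjugate
of $\Lambda$ lies in $\g_{-1}$, and by \eqref{tone} \emph{a rational
subspace containing $\Lambda$ contains $\Lambda^-$}.

\begin{lemma}\label{sub}
Let $\h\subset\g\otimes K$ be a $\sigma$-stable subalgebra over a field
$K\supset\C$. Suppose that $\h\cap(\ft\otimes K)=\ft'\otimes K$, where
$\ft'$ is a rational subspace containing $\Lambda$. Then the Killing form
of $\g$ is non-degenerate on $\h$, and $\h$ is reductive. Either
$\h=\ft'\otimes K$, or $[\h,\h]=\g_\pi\otimes K$ for a folding $\pi$.
\end{lemma}

\begin{proof}
We omit $\otimes K$. The algebra $\h$ is graded and stable under the
semisimple operator $\ad\Lambda$. Hence
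\[
\h=\ft'\oplus\fm,\qquad \fm=\h\cap\fn,\qquad
\fm_j=(\ad\Lambda)^j\h_0\quad(j\in\mathbb Z),
\]
where negative powers refer to the inverse of $\ad\Lambda$ on $\fn$. If
$\h_0=0$, then $\h=\ft'$.

Suppose that $\h_0\ne0$. Put $i$ and $j$ in the same class of $\pi$ when
$\alpha_i=\alpha_j$ on $\h_0$. Then $\h_0\subset\fa_\pi$, and so
$|\pi|\ge2$. The components of $\Lambda$ and $\Lambda^-$ in the weight
spaces of $\h_0$ are the $E_I$ and $F_I$. They belong to $\h$, so
$\g_\pi\subset\h$. By \eqref{tone},
\[
|\pi|\le\dim\h_1=1+\dim\fm_1=1+\dim\h_0\le1+\dim\fa_\pi=|\pi| .
\]
Therefore $\h_0=\fa_\pi$. Since $H_I\in\h_0$, the partition is a folding,
and the $H_I$ span $\h_0$. Now $\g_\pi$ contains $\Lambda$ and $\h_0$,
hence $\fm$. As $[\ft',\fm]\subset\fm$, we get $[\h,\h]\subset\g_\pi$.
Equality holds because $\g_\pi$ is perfect.

The Killing form is non-degenerate on $\ft'$ and on $\fa_\pi$. Indeed,
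each is spanned by commuting semisimple elements with real eigenvalues,
and the form is positive definite on their real span. Further, $\ft'$ is
orthogonal to $\fm$, and $\fm_j$ pairs only with $\fm_{-j}$. Finally,
\[
\big((\ad\Lambda)^jH,\,(\ad\Lambda)^{-j}\widetilde H\big)
=(-1)^j(H,\widetilde H),\qquad H,\widetilde H\in\h_0 .
\]
So the form is non-degenerate on $\h$. A Lie algebra having a
representation with a non-degenerate trace form is reductive (Bourbaki
1971: \S6.4).
\end{proof}

\begin{lemma}\label{type}
For every folding $\pi$, the matrix $(a^\pi_{IJ})$ is an affine Cartan
matrix, and $\g_\pi$ is the direct sum of $d_\pi$ copies of $\fs_\pi$.
\end{lemma}

\begin{proof}
Multiply $F_I$ and $H_I$ by $2/b_{II}$. Then \eqref{rel} becomes the set
of Chevalley relations for $(a^\pi_{IJ})$. Since $\g$ is
finite-dimensional, $\mathfrak{sl}_2$-theory shows that the $a^\pi_{IJ}$
are integers and that the Serre relations hold. An off-diagonal entry
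vanishes exactly when no edge joins $I$ to $J$. So we have an
indecomposable generalized Cartan matrix. It annihilates the positive
vector $\big(\sum_{j\in J}a_j\big)_J$, where the $a_j$ are the labels, and
is therefore affine (Kac 1990: Ch.\,4). Its dual labels are proportional
to the $b_{II}$. The central element thus goes to a multiple of
$\sum c_iH_i=0$. By (A3), $\g_\pi$ is a quotient of the loop algebra
$\mathcal L_\pi$ of $\fs_\pi$.

A perfect linear Lie algebra is algebraic (Borel 1991: \S7.9). So
$\g_\pi\cap\ft$ is rational, and Lemma \ref{sub} applies to $\g_\pi$ with
$K=\C$. Being reductive and perfect, $\g_\pi$ is semisimple. By (A3), it
is a sum of copies of $\fs_\pi$, indexed by a finite set of non-zero
values of $z^{m_\pi}$. The automorphism $z\mapsto\zeta z$ of
$\mathcal L_\pi$ induces $\sigma$ on $\g_\pi$. Hence the orbits of
$\sigma$ on the simple summands have length equal to the order of
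$\zeta^{m_\pi}$, which is $d_\pi$.

It remains to see that there is only one orbit. Let $\g_\pi$ be the direct
sum of two $\sigma$-stable ideals. The two components of $\Lambda$ lie in
$\g_1$ and commute with $\Lambda$. By \eqref{tone} they are multiples of
$\Lambda$, so one of them is zero. The corresponding ideal then commutes
with $\Lambda$. It lies in $\ft$, so it is abelian and hence zero.
\end{proof}

\subsection{Proof of Theorem \ref{DS}}

\emph{The Galois algebra.} Let $G$ be the generic group. Following Katz
(1982), let $\fk$ be the Lie algebra of those endomorphisms of
$\g\otimes K\cC$ which preserve every invariant subspace of every tensor
construction. It is algebraic. By Chevalley's theorem, an algebraic group
is the stabilizer of a line in some tensor construction. Together with
(G2), this shows that a fundamental matrix conjugates $\Lie G$ into $\fk$
over the Picard--Vessiot field. The bracket of $\g$ is a horizontal
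tensor, so $\fk$ consists of derivations, and $\fk\subset\g\otimes K\cC$.

Let an automorphism $\varphi\in\Gal\big(\cC/\C(k^m)\big)$, with
$\varphi(k)=\zeta^jk$, act on $\g\otimes K\cC$ by
$\sigma^{-j}\otimes\varphi$. We call this the twisted action. It fixes
$A$, because $A(\zeta k)=\sigma A(k)$. It therefore permutes the invariant
subspaces and preserves $\fk$. In particular $\fk$ is defined over $K(k)$.
From now on we regard it as a subalgebra of $\g\otimes K(k)$.

\emph{The limit $k\to\infty$.} Put $z=1/k$ and take $U$ from Lemma
\ref{formal}. By part (i) of that lemma, the algebra
\[
\widehat\fk=U^{-1}\big(\fk\otimes K\ls z\big)U
\]
contains $\Lambda$. Its intersection with $\ft\otimes K\ls z$ is
algebraic. So it equals $\ft'\otimes K\ls z$ for a rational subspace
$\ft'\ni\Lambda$.

Let $\h\subset\g\otimes K$ be the reduction modulo $z$ of the lattice
$\widehat\fk\cap\big(\g\otimes K[[z]]\big)$. This lattice is a direct
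summand of $\g\otimes K[[z]]$, and it is the direct sum of its weight
spaces for $\ft'$. Hence $\h$ and $\widehat\fk$ have the same
$\ft'$-weights with the same multiplicities. Since $\Lambda$ is regular,
the zero weight space of $\h$ is
$\h\cap(\ft\otimes K)=\ft'\otimes K$. Since $U\equiv1$ modulo $z$, the
algebra $\h$ is also the reduction of $\fk$. The twisted action then shows
that $\h$ is $\sigma$-stable.

Lemma \ref{sub} now applies to $\h$. The Killing form of $\g$ is
non-degenerate on $\h$, hence on $\widehat\fk$. So both algebras are
reductive. They have the same split Cartan subalgebra $\ft'$ and the same
roots, so their derived algebras have the same type. By Lemmas \ref{sub}
and \ref{type}, either $\Lie G$ is abelian or its derived algebra is as
stated.

\emph{The abelian case.} If the problem is finite-gap, then by (G2) the
group $G$ fixes a regular semisimple element. So $\Lie G$ is abelian.

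Conversely, let $\Lie G$ be abelian. Then
$\widehat\fk=\ft'\otimes K\ls z$, so $G^0$ is a torus. By Theorem
\ref{conn}, this torus is the Galois group over $\Kb\cC$. It fixes a
Cartan subalgebra of the solution space pointwise. Hence the $\cC$-space
$\mathcal D$ of horizontal elements of $\g\otimes\Kb\cC$ contains regular
semisimple elements. By Lemma \ref{formal}(ii), every element of
$\mathcal D$ is fixed by $\Gal(\Kb/K)$, so
$\mathcal D\subset\g\otimes K\cC$.

The twisted action preserves $\mathcal D$. By Galois descent, its fixed
elements span $\mathcal D$ over $\cC$. They form a vector space over the
infinite field $\C(k^m)$, so one of them, $M$, is regular semisimple. Thus
$M\in\g\otimes K(k)$ and $M(\zeta k)=\sigma M(k)$. As in \S5.1, $M$ has no
movable poles. A factor from $\C[k^m]$ turns it into a Laurent polynomial
of the required form.

\emph{Every folding occurs.} Given $\pi$, put $A=k\Lambda+q_0$. Here
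$q_0$ takes values in $\fa_\pi$, and its coordinates $y_s$ are
differentially independent over $\C$ and generate $K$. The algebraic
subalgebra $\g_\pi$ is the stabilizer of a constant line in some tensor
construction. This line is invariant because $A$ takes values in
$\g_\pi$. Hence $\fk\subset\g_\pi\otimes K(k)$.

For the opposite inclusion, let $W$ be an invariant subspace of a tensor
construction. It is defined over $K\cC$, the field of rational functions
over $\cC$ in the variables $y_s^{(\nu)}$. Let $w_1,w_2,\dots$ be its
basis in reduced echelon form, so that
\begin{equation}\label{ech}
w_i'-Aw_i=\sum_jf_{ij}w_j .
\end{equation}
Suppose that the $w_i$ involve some of the variables, and let $\nu\ge0$ be
the highest order that occurs. Neither $A$ nor the $w_i$ depend on
$y_s^{(\nu+1)}$. Differentiating \eqref{ech} in this variable gives
$\partial w_i/\partial y_s^{(\nu)}\in W$. The pivot coordinates of this
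vector are zero, so it vanishes. This holds for all $i$ and $s$, contrary
to the choice of $\nu$.

Thus the $w_i$ have coordinates in $\cC$. The elements $1$ and $y_s$ are
linearly independent over $\cC$, so \eqref{ech} shows that $W$ is stable
under $\Lambda$ and under $\fa_\pi$. Hence $\fk$ contains $\Lambda$ and
$\fa_\pi$. Being algebraic, it contains $\Lambda^-$. It then contains the
$\fa_\pi$-weight components $E_I$ and $F_I$ of $\Lambda$ and $\Lambda^-$.
So $\fk=\g_\pi\otimes K(k)$. \hfill$\square$

\subsection{Exceptional types}

\begin{corollary}\label{exc}
For a problem \eqref{ds} of exceptional type which is not finite-gap, the
possible derived algebras of the generic Galois group are exactly the
following.
\[
\begin{array}{c|c|l|l}
\text{type}&m&\text{folded types}&\text{derived algebras}\\\hline
G_2^{(1)}&6&G_2^{(1)},\ A_2^{(2)}&G_2,\ A_2\\
F_4^{(1)}&12&F_4^{(1)},\ D_4^{(3)}&F_4,\ D_4\\
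E_6^{(1)}&12&E_6^{(1)},\ F_4^{(1)},\ D_4^{(3)}&E_6,\ F_4,\ D_4\\
E_7^{(1)}&18&E_7^{(1)},\ E_6^{(2)},\ A_2^{(2)}&E_7,\ E_6,\ A_2+A_2+A_2\\
E_8^{(1)}&30&E_8^{(1)}&E_8\\
D_4^{(3)}&12&D_4^{(3)}&D_4\\
E_6^{(2)}&18&E_6^{(2)},\ A_2^{(2)}&E_6,\ A_2+A_2+A_2
\end{array}
\]
\end{corollary}

These foldings appear in Khastgir \& Sasaki (1996). We check that there
are no others.

\begin{proof}
Say that a vertex $j$ sends the weight $c_i|a_{ij}|$ to its neighbour $i$.
In a folding, the vertices of one class send equal total weights to each
other class. Let $\beta(j)=b_{JJ}>0$ be the total weight that $j$ sends
out of its class $J$. Call an edge \emph{internal} if its ends are in the
same class. We name vertices by their dual labels $c_i$. In the simply
laced case, the weight sent to a vertex is its label.

An edge at an end vertex is not internal, since $\beta>0$. This covers
both edges of $G_2^{(1)}$, whose dual labels are $1,2,1$. The diagram
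$F_4^{(1)}$ has dual labels $1,2,3,2,1$. Its vertices $2$ send the weights
$1$ and $3$, and its vertex $3$ sends $2$ and $4$. In $F_4^{(1)}$ and
$E_{6,7,8}^{(1)}$, an internal edge between $2$ and $3$ on a tail $1,2,3$
would give $\beta(2)=1$. This is impossible, because the vertex $3$ sends
only even weights. So $G_2^{(1)}$, $F_4^{(1)}$ and $E_6^{(1)}$ have no
internal edges.

The diagram $E_8^{(1)}$ is the chain $1,2,3,4,5,6,4',2'$, with $3'$
attached to $6$. We exclude its remaining edges in turn:
\[
\begin{array}{ll}
(3,4):\ \beta(3)=2,\ \beta(4)\in\{0,5\};\quad&
(4,5):\ \beta(4)=3,\ \beta(5)\in\{0,6\};\\
(5,6):\ \beta(5)=4,\ \beta(6)\in\{3,7\};&
(6,4'):\ \beta(4')=2,\ \beta(6)=8 .
\end{array}
\]

The diagram $E_7^{(1)}$ is the chain $1,2,3,4,3,2,1$, with $2'$ attached
to $4$. If an edge $(3,4)$ is internal, then $\beta(4)=\beta(3)=2$, so
both such edges are internal. The weights $2$ sent by the vertices $3,4,3$
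must go to one class, so $2,2,2'$ lie in one class. The vertex $2'$ sends
the weight $4$ to the class of the vertex $4$. The vertices $2$ must do
the same, so the vertices $1$ lie in that class. We get the folding
$\{1,3,4,3,1\}$, $\{2,2,2'\}$, of type $A_2^{(2)}$.

In all other cases there are no internal edges, and $\beta(j)=2c_j$. So
the vertices of a class have equal labels, and hence equal sets of labels
of neighbours. For $E_8^{(1)}$ this leaves only the partition into
singletons. For the other diagrams, identifying two vertices forces the
identification of the whole tails that contain them. Each such
identification is a folding, and computing $a^\pi_{IJ}$ gives the types in
the table.

For any folding, the dual labels of $(a^\pi_{IJ})$ times its entries are
proportional to the $b_{IJ}$. So the foldings of a folded diagram are the
coarser foldings of the original one. This gives the last two rows. The
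last column follows from Theorem \ref{DS}, since $m_\pi=6$ for
$A_2^{(2)}$.
\end{proof}

\section{$\Theta$}

We finally show that the quadrature \eqref{psi} leads to a Baker--Akhiezer
function, whatever the leading terms of $A$ are. Let $K_1$ consist of
functions meromorphic in a disc. Let $A=\sum_jA_j(x)f_j(P)$, with
$A_j\in\Mat_n(K_1)$ and $f_j\in\C(\Gamma)$, be finite-gap over $K_1$ with
an irreducible spectral curve $\Sigma$.

Let $Q_\alpha\in\Sigma$ be the points above the poles of the $f_j$, with
local parameters $z_\alpha$. Write the polar part of $\omega$ at
$Q_\alpha$ as $\sum_{j\ge1}\omega_{\alpha j}(x)z_\alpha^{-j}$, and put
$t_{\alpha j}=\int_{x_0}^x\omega_{\alpha j}\,dx$. Let $\Omega_{\alpha j}$
be the Abelian integral of the second kind with the single polar part
$z_\alpha^{-j}$ and zero $a$-periods. Denote its vector of $b$-periods by
$2\pi i\,\boldsymbol U_{\alpha j}$. Let $\boldsymbol A$ be the Abel map,
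$\Theta$ the Riemann theta function of $\Sigma$, and $\boldsymbol e$ a
general vector.

\begin{proposition}
For $x$ near a general point $x_0$, the solution \eqref{psi} has the form
\[
\Psi(x;Q)=f(x;Q)\,
\frac{\Theta\big(\boldsymbol A(Q)+\sum t_{\alpha j}(x)\,
\boldsymbol U_{\alpha j}+\boldsymbol e\big)}
{\Theta\big(\boldsymbol A(Q)+\boldsymbol e\big)}\,
\exp\sum t_{\alpha j}(x)\,\Omega_{\alpha j}(Q),
\]
where $f(x;\cdot)$ is a vector of meromorphic functions on $\Sigma$. The
poles of $\Psi$ outside the $Q_\alpha$ do not depend on $x$.
\end{proposition}

\begin{proof}
Write $\omega$ and the entries of $v$ as quotients of elements of
$K_1\otimes\C(\Sigma)$. Choose $x_0$ so that all the coefficients
involved, and the $A_j$, are holomorphic at $x_0$, and so that the leading
Laurent coefficients of the denominators at the $Q_\alpha$ do not vanish
there. Take $x_0$ as the lower limit in \eqref{psi}.

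Then $\Psi(x;Q)=Y(x;P)\,v(x_0;Q)$, where $P$ is the image of $Q$ and $Y$
is the fundamental matrix with $Y(x_0)=1$. The matrix $Y$ is holomorphic
and invertible outside the poles of the $f_j$. This proves the last
assertion. Near $Q_\alpha$, the functions $v$ and $\omega$ are holomorphic
in $(x,z_\alpha)$ after multiplication by a power of $z_\alpha$. So by
\eqref{psi}, the product
$\Psi\exp\big(-\sum_jt_{\alpha j}z_\alpha^{-j}\big)$ is meromorphic at
$Q_\alpha$.

The factor that multiplies $f$ in the statement has the same essential
singularities. It is single-valued on $\Sigma$, since along each $b$-cycle
the multipliers of the $\Theta$-quotient and of the exponential cancel.
Hence $f$ is meromorphic.
\end{proof}

This is Krichever's (1977) function, with the quadratures $t_{\alpha j}(x)$
in the role of the times.

\section{Concluding comments and bibliographical remarks}

\subsection{On the methods}

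Two steps of \S4 follow Braverman \emph{et al.}\ (1997): the passage to
the generic point in Lemma \ref{generic}, and the construction of a
commuting partner from a splitting into lines. The sufficiency in Theorem
\ref{main} and the formula of \S7 are classical in substance. The new part
of Theorem \ref{main} is the necessity for arbitrary systems, and it rests
on Theorem \ref{conn}. The idea of controlling a component group by
ramification is also behind Gabber's comparison of Galois and monodromy
groups (see Katz 1987). There the ramification is in the independent
variable; here it is in the parameter.

A torus of Coxeter type was used to compute Galois groups by Katz (1987),
Frenkel \& Gross (2009) and Kamgarpour \& Sage (2023). They study a
singular point in the independent variable. A lift of the Coxeter element
then belongs to the Galois group, and the groups in the classification of
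Kamgarpour and Sage are simple, with the Coxeter number of $\g$. In our
problem $\sigma$ moves the constants and only normalizes the limit
algebra. This is why algebras such as $A_2+A_2+A_2\subset E_7$ occur.

\subsection{What remains open}

We have not described the countable set at which a non-integrable problem
may still be solvable. Theorem \ref{DS} gives the derived algebra but not
the centre. For movable poles which are not apparent the thesis is false,
by the last example of \S5.2. In that case the proof of Theorem \ref{conn}
still shows that movable branch points can occur only above these poles.
Curves with movable branch points do appear in integrable theories, for
example in Korotkin's (1988) solutions of the Ernst equation.

\section*{Appendix. Notation to \S6}

The following facts are in Kac (1990: Chs.\,6--9 and \S14.3). The labels
$a_j$ and the dual labels $c_i$ are the positive coprime integers with
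$\sum_ja_{ij}a_j=0$ and $\sum_ic_ia_{ij}=0$. The Coxeter number is
$\sum a_j$.
\begin{itemize}
\item[(A1)] The space $\g_1$ has a basis $E_0,\dots,E_l$, and $\g_{-1}$
has a basis $F_0,\dots,F_l$. The algebra $\g_0$ is abelian of dimension
$l$. It is spanned by the $H_i$, with the single relation
$\sum c_iH_i=0$. For $H\in\g_0$,
\[
[E_i,F_j]=\delta_{ij}H_i,\qquad [H,E_j]=\alpha_j(H)E_j,\qquad
[H,F_j]=-\alpha_j(H)F_j,
\]
where $\alpha_j(H_i)=a_{ij}$. The $\alpha_j$ span $\g_0^*$, with the
single relation $\sum a_j\alpha_j=0$.
\item[(A2)] The element $\Lambda=\sum E_i$ is regular semisimple.
\item[(A3)] The loop algebra
$\mathcal L=\bigoplus_{j\in\mathbb Z}\g_jz^j$ is generated by $E_iz$,
$F_iz^{-1}$ and $H_i$. It is defined by the Chevalley and Serre relations
together with $\sum c_iH_i=0$. Its maximal ideals are
$(z^m-c)\mathcal L$, with $c\in\C^*$, and the quotient by each of them is
isomorphic to $\g$.
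\end{itemize}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Acosta-Hum\'anez, P. B., Morales-Ruiz, J. J. \& Weil, J.-A. 2011 Galoisian
approach to integrability of Schr\"odinger equation. \emph{Rep. Math.
Phys.} \textbf{67}; arXiv:1008.3445.

Borel, A. 1991 \emph{Linear algebraic groups}, 2nd edn. Springer.

Bourbaki, N. 1971 \emph{Groupes et alg\`ebres de Lie}, Ch.\,I. Hermann.

Braverman, A., Etingof, P. \& Gaitsgory, D. 1997 Quantum integrable
systems and differential Galois theory. \emph{Transform. Groups}
\textbf{2}; arXiv:alg-geom/9607012.

Brezhnev, Yu. V. 2008 What does integrability of finite-gap or soliton
potentials mean? \emph{Phil. Trans. R. Soc.} A \textbf{366};
arXiv:nlin/0505003.

Brezhnev, Yu. V. 2012 Spectral/quadrature duality: Picard--Vessiot theory
and finite-gap potentials. \emph{Contemp. Math.} \textbf{563};
arXiv:1011.1642.

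Drach, J. 1919 Sur l'int\'egration par quadratures de l'\'equation
$d^2y/dx^2=[\varphi(x)+h]y$. \emph{C. R. Acad. Sci. Paris} \textbf{168},
337--340.

Drinfeld, V. G. \& Sokolov, V. V. 1985 Lie algebras and equations of
Korteweg--de Vries type. \emph{J. Soviet Math.} \textbf{30}, 1975--2036.

Dubrovin, B. A. 1977 Completely integrable Hamiltonian systems associated
with matrix operators and Abelian varieties. \emph{Funct. Anal. Appl.}
\textbf{11}, 265--277.

Frenkel, E. \& Gross, B. 2009 A rigid irregular connection on the
projective line. \emph{Ann. Math.} \textbf{170}, 1469--1512.

Grigorenko, N. V. 2009 Algebraic-geometric operators and Galois
differential theory. \emph{Ukrainian Math. J.} \textbf{61}.

Its, A. R. \& Matveev, V. B. 1975 Schr\"odinger operators with finite-gap
spectrum and $N$-soliton solutions of the Korteweg--de Vries equation.
\emph{Theor. Math. Phys.} \textbf{23}, 343--355.

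Kac, V. G. 1990 \emph{Infinite dimensional Lie algebras}, 3rd edn.
Cambridge University Press.

Kamgarpour, M. \& Sage, D. S. 2023 Differential Galois groups of
$G$-connections with Coxeter singularities. arXiv:2309.11742.

Katz, N. M. 1982 A conjecture in the arithmetic theory of differential
equations. \emph{Bull. Soc. Math. France} \textbf{110}, 203--239.

Katz, N. M. 1987 On the calculation of some differential Galois groups.
\emph{Invent. Math.} \textbf{87}, 13--61.

Khastgir, S. P. \& Sasaki, R. 1996 Non-canonical folding of Dynkin
diagrams and reduction of affine Toda theories. \emph{Prog. Theor. Phys.}
\textbf{95}; arXiv:hep-th/9512158.

Kolchin, E. R. 1948 Algebraic matric groups and the Picard--Vessiot theory
of homogeneous linear ordinary differential equations. \emph{Ann. Math.}
\textbf{49}, 1--42.

Korotkin, D. A. 1988 Finite-gap solutions of the stationary axisymmetric
Einstein equation in vacuum. \emph{Theor. Math. Phys.} \textbf{77}.

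Krichever, I. M. 1977 Methods of algebraic geometry in the theory of
non-linear equations. \emph{Russian Math. Surveys} \textbf{32}(6),
185--213.

Krichever, I. M. 2002 Vector bundles and Lax equations on algebraic
curves. \emph{Commun. Math. Phys.} \textbf{229}, 229--269.

Morales-Ruiz, J. J., Rueda, S. L. \& Zurro, M.-A. 2021 Spectral
Picard--Vessiot fields for algebro-geometric Schr\"odinger operators.
\emph{Ann. Inst. Fourier} \textbf{71}, 1287--1324.

Olive, D. I. \& Turok, N. 1983 The symmetries of Dynkin diagrams and the
reduction of Toda field equations. \emph{Nucl. Phys.} B \textbf{215},
470--494.

Previato, E., Rueda, S. L. \& Zurro, M.-A. 2023 Burchnall--Chaundy
polynomials for matrix ODOs and Picard--Vessiot theory. \emph{Physica} D
\textbf{453}; arXiv:2210.02788.

van der Put, M. \& Singer, M. F. 2003 \emph{Galois theory of linear
differential equations}. Springer.

Szamuely, T. 2009 \emph{Galois groups and fundamental groups}. Cambridge
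University Press.

Yagasaki, K. 2023 Integrability of the Zakharov--Shabat systems by
quadrature. \emph{Commun. Math. Phys.} \textbf{400}; arXiv:2107.12040.

Yagasaki, K. 2025 Solvability of the Zakharov--Shabat systems with
meromorphic potentials by quadrature. arXiv:2506.07246.

\endgroup
\end{document}
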